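\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{Universal interface conversion and nearly lossless beam formation\\ in weakly driven superlattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study classical non-interacting particles in one-dimensional superlattices of laterally oscillating square barriers. All blocks share one frequency and one waveform and are controlled through the amplitude and phase of the driving. It is proved that, outside a discrete set of frequencies, every area-preserving conversion between incoming and outgoing states above the barrier height can be approximated by a finite superlattice with arbitrarily small amplitudes. The central step is an echo which undoes the dispersion of the static lattice. As an application, all but an arbitrarily small fraction of the particles that escape from a given driven source can be collected in a pulsed beam of prescribed energy and phase, with arbitrarily small widths in both. We determine the number of passages through the source which this requires to within a factor of two.
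\end{abstract}

\maketitle

\section{Introduction}

Periodically driven lattices are among the simplest systems in which transport can be controlled without a mean force. Broken symmetries of the driving allow for directed currents \cite{Flach}, whose magnitude in the Hamiltonian case is tied to the coexistence of regular and chaotic motion \cite{Schanz,Denisov}. Further possibilities arise when the driving varies from site to site. They include transport by phase modulation \cite{Petri10}, patterned deposition \cite{Liebchen} and density waves in superlattices made of differently driven blocks \cite{Petri11}.

Wulf, Petri, Liebchen and Schmelcher \cite{Wulf} showed numerically that such a superlattice can turn a diffusive ensemble into a monoenergetic pulsed beam. Chaotic particles are injected into ballistic islands at an interface, and subsequent blocks shrink one chain of islands and empty the others. The beam velocity is thus that of an island, and the beam is narrowed by discarding particles. In their two block system about $20\%$ of the ensemble never reaches the interface, and over a wide range of frequencies only about one fifth of the remainder is transmitted. Conversion into regular motion was later also obtained with disorder \cite{Wulf14} and with superimposed lattices \cite{Mukho}. In other settings, velocity distributions are narrowed by fields timed to the passage of a single bunch \cite{Duncan,Vaishnav}. To our knowledge it has remained open which conversions a periodically driven superlattice can perform, and whether a narrow beam necessarily has a low yield.

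The closest rigorous results come from dynamical systems and control theory. Berger and Turaev \cite{Berger} approximated Hamiltonian maps by products of freely chosen shears in position and momentum. Kazandjian, Pozzoli and Sigalotti \cite{Kazandjian} proved that a controlled sinusoidal potential steers a density on the cylinder close to any of its rearrangements. Their controls are unbounded and can be changed at every instant. A superlattice offers less. Its kicks are bounded and come at fixed distances, their strength depends on the velocity and has zeros, and the same barriers act on particles moving in both directions.

Here we prove that, above the barrier height, Liouville's theorem is nevertheless the only restriction on approximate conversion (Theorem~\ref{th:univ}). This holds for the driving law of Ref.~\cite{Wulf} at a single frequency, for blocks of arbitrarily many barriers and for arbitrarily small amplitudes. It follows that the particles escaping from a source can be gathered in any window of velocity and phase with an arbitrarily small loss (Theorem~\ref{th:beam}). No assumption on ergodicity or on the structure of the mixed phase space enters. These are existence results, and we do not estimate the length of the lattices.

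Section~\ref{s:setup} introduces the model, and section~\ref{s:block} treats a single block. Conversions by one and two driven blocks follow in section~\ref{s:gates}. In section~\ref{s:echo} we reverse the dispersion of the lattice, which leads to the control of the scattering map in section~\ref{s:control}. Beams are constructed in section~\ref{s:beam}, and section~\ref{s:concl} concludes.

\section{Setup and scattering map}
\label{s:setup}

We consider particles of unit mass with the Hamiltonian
\begin{equation}
E(x,v,t)=\frac{v^2}{2}+\sum_k V_0\,\Theta\Big(\frac l2-\big|x-(k+\tfrac12)L-d_{B(k)}(t)\big|\Big),
\end{equation}
where $l<L$ and $B(k)$ is the block containing barrier $k$. The driving laws are
\begin{equation}
d_B(t)=A_B\,b(\omega t+\varphi_B).
\end{equation}
Here $b$ is a fixed real trigonometric polynomial whose first harmonic is $\cos\phi$. This covers harmonic driving as well as the law $\cos\phi+\sin(2\phi+\Delta\Phi)$ of Ref.~\cite{Wulf}, where an added constant centres the oscillation in the cell.

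We fix any integer $N\ge1$ and any $A_{\max}>0$ small enough to keep the barriers inside their cells. A lattice is \emph{admissible} if it consists of finitely many blocks of $N$ or $N+1$ barriers with $|A_B|\le A_{\max}$. With the threshold velocity $v_c=\sqrt{2V_0}$, our only condition on the frequency is
\begin{equation}
\sigma:=\omega(L-l)/v_c\notin\pi\mathbb Z. \label{nonres}
\end{equation}
For the values $L=5$ and $l=V_0=1$ of Ref.~\cite{Wulf} it holds for every rational $\omega>0$.

A particle passing a cell boundary is described by its phase $\phi=\omega t \bmod 2\pi$ and its velocity. Let $\Gamma$ be the set of such states with $|v|>v_c$. The area of a measurable set $P\subset\Gamma$ is $|P|=\int_P d\phi\,dE$. A collision with a barrier edge conserves $E-v\dot d$, and a particle arriving from outside is reflected if its relative speed is below $v_c$. The Poincar\'e--Cartan invariant $\oint(v\,dx-E\,dt)$ therefore survives collisions. Hence the motion between cell boundaries preserves both $\oint E\,d\phi$ and the area. As usual for billiards, we discard the null set of singular trajectories.

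Two maps will be needed. The \emph{transfer map} sends the state at the left end of a lattice to the state at its right end. It is defined on trajectories which cross without turning and are in $\Gamma$ at every cell boundary. For $v<0$ it runs backwards in time, so that transfer maps compose in the same order for both directions of motion.

The \emph{scattering map} of a lattice with static end barriers sends incoming to outgoing states. Incoming states have $v>0$ at the left end or $v<0$ at the right end, and conversely for outgoing states, so each kind forms a copy of $\Gamma$. A particle that is sufficiently fast at one instant crosses the whole lattice. Trajectories that never leave are thus confined to a finite phase space volume, and by Poincar\'e recurrence almost none of them came from outside. The same holds backwards in time. Up to null sets, the scattering map is therefore an area-preserving bijection of $\Gamma$.

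\section{Dynamics in a weakly driven block}
\label{s:block}

Inside a static barrier the velocity is $w=v\sqrt{1-v_c^2/v^2}$. A static block of $N$ barriers advances the phase by
\begin{equation}
\alpha=N\omega\Big(\frac{L-l}{v}+\frac lw\Big).
\end{equation}
This is an analytic function of $1/v$ with positive derivative, and it maps $(-1/v_c,1/v_c)$ onto $\mathbb R$. We use $\alpha\ne0$ and $\theta=\phi+\alpha/2$ as coordinates on $\Gamma$. The sign of $\alpha$ gives the direction of motion, and fast particles have small $|\alpha|$. The area element is $d\theta\,dE$, and the static block has the transfer map
\begin{equation}
D(\theta,\alpha)=(\theta+\alpha,\alpha).
\end{equation}

Let a particle meet the left and right edges of a driven barrier at times $t_1$ and $t_2$. Conservation of $E-v\dot d$ gives
\begin{equation}
\Delta E=(v-w)\,[\dot d(t_2)-\dot d(t_1)]+O(A^2),\qquad t_2-t_1=l/w+O(A). \label{dE}
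\end{equation}
Summed over the block, the first harmonic of the driving contributes $A\gamma\cos(\theta+\varphi)$ with
\begin{equation}
\gamma(\alpha)=-2\omega\,(v-w)\,\sin\frac{\omega l}{2w}\;\frac{\sin(\alpha/2)}{\sin(\alpha/2N)}. \label{gamma}
\end{equation}
Write $X_H$ for the vector field with components $\delta E=\partial_\theta H$ and $\delta\theta=-\partial_EH$. The block preserves area, and the first order of Eq.~(\ref{dE}) has zero phase average. Its transfer map is therefore $D\circ Q_{A,\varphi}$ with
\begin{equation}
Q_{A,\varphi}=\mathrm{id}+A\,X_{h(\theta+\varphi,\alpha)}+O(A^2), \label{Q}
\end{equation}
where $h$ is a trigonometric polynomial in $\theta$ whose first harmonic is $\gamma\sin\theta$. By the implicit function theorem the expansion holds, with derivatives, uniformly on compact subsets of $\Gamma$.

The first harmonic of the change of $\alpha$ is $A\kappa\cos(\theta+\varphi)$, where
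\begin{equation}
\kappa=\nu\gamma,\qquad \nu=\frac{d\alpha}{dE}=-N\omega\Big(\frac{L-l}{v^3}+\frac l{w^3}\Big).
\end{equation}
The functions $\gamma$, $\nu$ and $\kappa$ are analytic on the whole real $\alpha$ axis. The zeros of $\gamma$ include $\alpha=0$ and are unbounded in both directions. For $\alpha\to\infty$ we have $\omega l/w=\alpha/N-\sigma+o(1)$, so $\gamma$ approaches a nonzero periodic function, while $|\nu|\to\infty$. Thus $\kappa^2$ is unbounded and in particular \emph{not periodic}. This will allow us to distinguish particles whose phase advances agree modulo $2\pi$.

\section{Conversion by one and two blocks}
\label{s:gates}

We next establish two elementary conversions. They may affect only a small area, since they will be repeated many times later on.

\subsection{Crossing a given velocity}

The kick in Eq.~(\ref{gamma}) vanishes at certain velocities. These can still be crossed.

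\begin{lemma}\label{l:cross}
Let $|v_0|>v_c$. For every sufficiently small $A\neq0$, a block of $N$ or $N+1$ barriers carries sets of positive area across the circle $v=v_0$, both upwards and downwards.
\end{lemma}

\emph{Proof.} We first show that the transfer map $M$ of one barrier does not preserve this circle $C$. If $\omega l/w\notin2\pi\mathbb Z$, this follows from the first harmonic of Eq.~(\ref{dE}). Otherwise the unperturbed crossing time is a multiple of the period. The velocity inside the barrier is $w-(v-w)\dot d(t_1)/w+O(A^2)$, which changes $t_2-t_1$ by
\[
\delta t=l(v-w)\dot d(t_1)/w^3+O(A^2).
\]
For $\dot d(t_2)=\dot d(t_1)$ the second collision would undo the first exactly. The final energy depends on $\dot d(t_2)$ with derivative $v-w+O(A)$, and $\dot d(t_2)-\dot d(t_1)=\ddot d(t_1)\delta t+O(A^3)$. Hence
\begin{equation}
\Delta E=\frac{l(v-w)^2}{w^3}\,\dot d(t_1)\,\ddot d(t_1)+O(A^3),
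\end{equation}
which does not vanish identically.

If both $M^N$ and $M^{N+1}$ preserved $C$, we would have $MC=M^{N+1}C=C$. So one of the two blocks maps $C$ to a different curve. For small $A$ this curve is a graph over $\phi$. It has the same value of $\oint E\,d\phi$ as $C$ and hence contains points on both sides of $C$. The claim follows by continuity.\eop

\subsection{Reflection at an interface}

The second conversion reverses the direction of motion. It takes place where two blocks with different phases meet.

\begin{lemma}\label{l:refl}
There is an admissible lattice with static end blocks which reflects a subset of $\Gamma$ of positive area incident from the left. The same holds for incidence from the right.
\end{lemma}

\emph{Proof.} Put $u(\phi)=\omega b'(\phi)$. By Eq.~(\ref{nonres}), $u(\phi+2\sigma)-u(\phi)$ has a nonzero first harmonic. Its mean is zero, so it takes a value $8c>0$ at some phase $\phi_*$. Choose $\vartheta$ with $u(\phi_*+\vartheta)=u(\phi_*)+2c$. We use a static block, a block with parameters $(A,0)$, a block with parameters $(A,\vartheta-\sigma)$ and another static block, and let $A\to0^+$.

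We say that a particle hits a barrier with \emph{excess} $z$ if its relative speed is $v_c+Az$. For $z<0$ it is reflected. For $z$ in a compact subset of $(0,\infty)$ it crosses the barrier in the time
\begin{equation}
l/\sqrt{2v_cAz}+O(1) \label{slow}
\end{equation}
and leaves with excess $z+O(\sqrt A)$. The flight to a neighbouring barrier advances the phase by $\sigma+o(1)$. Let $\phi$ be the phase at which the particle leaves a barrier of the first driven block. Up to $o(1)$, its subsequent excesses are
\begin{align}
&z\pm[u(\phi)-u(\phi+\sigma)] &&\text{at the next barrier of this block, for }v\gtrless0, \label{z1}\\
&z+u(\phi)-u(\phi+\vartheta) &&\text{at the first barrier of the second driven block}, \label{z2}\\
&z+u(\phi)-2u(\phi+\vartheta)+u(\phi+2\sigma) &&\text{on return from a reflection at that barrier}. \label{z3}
\end{align}
Expressions (\ref{z1}) and (\ref{z3}) are nonconstant trigonometric polynomials in $\phi$, because $e^{i\sigma}\ne1$ and $|1+e^{2i\sigma}|<2$.

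The exit phases can be prescribed one after another. Suppose that a continuous one-parameter family of trajectories reaches a barrier within a bounded time interval, while its positive excess sweeps an interval whose length is bounded below independently of $A$. By Eq.~(\ref{slow}) the exit time varies by an amount of order $A^{-1/2}$. Some subfamily therefore runs through any prescribed short interval of exit phases. Again by Eq.~(\ref{slow}), $z$ is constant up to $O(\sqrt A)$ on this subfamily. Equation (\ref{z1}) or (\ref{z3}) then shows that the subfamily satisfies the same hypothesis at the next barrier to be crossed. Only finitely many barriers are involved, so all exit phases can be fixed to any desired accuracy when $A$ is small.

We start with excesses close to $c$, at an entrance phase where $u>0$. The incoming speed $v_c+A(z+u)$ then exceeds $v_c$. Within the first driven block we choose exit phases near a zero of $u(\phi)-u(\phi+\sigma)$, which keeps the excess near $c$. At its last barrier we choose $\phi$ near $\phi_*$. Then (\ref{z2}) is close to $-c$, so the particle is reflected, and (\ref{z3}) is close to $5c$. The particle recrosses the block in the same way. We let it leave at a phase where $u<0$, so that its speed $v_c+A(z-u)$ exceeds $v_c$ and it passes the static block.

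This trajectory is nonsingular, and so an open set of states is reflected with it. The mirror image of the lattice, in which $A$ changes sign, handles incidence from the right.\eop

\section{Reversing the dispersion}
\label{s:echo}

Every block applies the shear $D$, and repeated shearing winds any set of states into thin filaments. Kicks can be combined freely only if this can be undone. Partial revivals are familiar from echoes in plasmas and molecular rotors \cite{Gould,Karras}, but we need an almost complete one.

Let $\Phi$ be a continuous area-preserving injection of an open subset of $\Gamma$ into $\Gamma$. We call it \emph{realisable} if, for every compact subset of its domain and every $\delta>0$, some admissible transfer map is defined and $\delta$-close to $\Phi$ there, except on a set of area $\delta$. Locally uniform limits of realisable maps are realisable. So are compositions, by uniform continuity on compact sets and because exceptional sets do not grow when pulled back.

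\begin{lemma}\label{l:echo}
The map $D^{-1}$ is realisable.
\end{lemma}

The proof fills this section. As in Ref.~\cite{Kazandjian}, the reversal rests on the periodicity of motion under a linear restoring force. Our task is to synthesise that force from weak kicks at fixed spacing. We generate higher harmonics by repeated quadratic mixing, in the spirit of Ref.~\cite{Agrachev}, and compensate the varying kick strength by polynomial approximation, as in ensemble control \cite{Li}.

\subsection{Change of scale}

Since the zeros of $\kappa$ are isolated, it suffices to treat $\alpha\in I$, where $I$ is a finite union of compact intervals on which $\kappa\ne0$. We introduce an auxiliary rotor with variables $(\theta,p)$, both taken modulo $2\pi$, and a frozen parameter $\alpha\in I$. A \emph{force} is a real trigonometric polynomial in $\theta$ with zero mean and coefficients continuous in $\alpha$. At site $j$ the rotor makes the step
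\begin{equation}
p_{j+1}=p_j+f_j(\theta_j,\alpha),\qquad \theta_{j+1}=\theta_j+p_{j+1}. \label{rotor}
\end{equation}
A chain consists of sites $j=0,\dots,r-1$ with $r\ge1$ and $f_0=0$. Its \emph{error} is the distance between $\theta_r$ and $\theta_0$ on the circle, averaged over $(\theta_0,p_0,\alpha)$. For a set $\F$ of forces closed under real multiples, let $\mathcal E(\F)$ be the infimum of the error over all chains with forces in $\F$.

Consider forces confined to the sites $|j|\le s$. They turn a free trajectory $\theta+jp$ into another one, $\theta'+jp'$. We say that $F$ has a \emph{lens} made from $\F$ if, for every $\delta>0$ and all large $n$, such a pattern with forces in $\F$ and $s=o(n)$ achieves
\begin{equation}
|\theta'-\theta|<\delta,\qquad |n(p'-p)-F(\theta,\alpha)|<\delta \label{lens}
\end{equation}
outside a set of $(\theta,p,\alpha)$ of measure $\delta$. Lenses are useful because
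\begin{equation}
\mathcal E(\F)\le\mathcal E(\F')\quad\text{if every }F\in\F'\text{ has a lens made from }\F. \label{scale}
\end{equation}
To see this, take a chain with forces $F_1,\dots,F_{r-1}\in\F'$. Centre their lenses at the sites $n,\dots,(r-1)n$ of an otherwise free chain of length $rn$. From one centre to the next, the variables $\theta$ and $np\bmod2\pi$ obey Eq.~(\ref{rotor}) with the forces $F_j$, up to the errors (\ref{lens}). These variables are again uniformly distributed. All steps preserve measure, so the exceptional trajectories have measure at most $r\delta$. As $\delta\to0$ the error of the long chain tends to that of the short one, which proves Eq.~(\ref{scale}).

\subsection{Lenses for sums}
\label{s:sums}

We show that a sum $F=g_1+\dots+g_K$ of forces in $\F$ has a lens made from $\F$. Fix a large integer $R$, and apply the force $-(1-|m|/R)\,g_k/n$ at the site $mR^k$, for $0<|m|<R$ and $1\le k\le K$. These sites are distinct. As $n\to\infty$ we have $\theta'-\theta=O(1/n)$ and
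\begin{equation}
n(p'-p)=F(\theta)-\sum_{k}\sum_{|m|<R}\Big(1-\frac{|m|}R\Big)g_k(\theta+mR^kp)+O(1/n).
\end{equation}
The inner sum multiplies the $j$th harmonic of $g_k$ by the Fej\'er kernel $\sin^2(Rx/2)/[R\sin^2(x/2)]$ at $x=jR^kp$, where $j\neq0$. The kernel is $O(R^{-1/2})$ unless $x$ lies within $R^{-1/4}$ of $2\pi\mathbb Z$. This excludes a set of $p$ of measure $O(R^{-1/4})$, so Eq.~(\ref{lens}) holds for large $R$.

\subsection{Lenses for products}

Let $\F_r$ be the real vector space spanned by
\begin{equation}
\kappa^j\cos k\theta,\quad \kappa^j\sin k\theta,\qquad 1\le k\le j\le r,\quad j-k\text{ even}.
\end{equation}
We show that $\partial_\theta(fg)$ has a lens made from $\F_r$ whenever $f\in\F_1$ and $g\in\F_r$. The idea is to overlap, at a single site, two patterns which separately have almost no effect.

Write $f=\re\zeta$, where $\zeta$ is a constant multiple of $\kappa e^{i\theta}$. Let $\chi$ be a real smooth function supported in $[-1,1]$ with $\chi(0)=1$, and set
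\begin{equation}
\lambda=n^{-2/5},\qquad \eta=n^{-3/5},\qquad S=\lfloor n^{1/100}\rfloor,\qquad s=S^2 .
\end{equation}
The first pattern, the \emph{carrier}, applies $\lambda\chi(j/S)\re(\zeta\sum_\beta c_\beta e^{-i\beta j})$ at every site $j$. The finitely many real numbers $\beta$ and $c_\beta$ do not depend on $n$ and are chosen below. The second pattern, the \emph{probe}, adds $\eta\chi(m/S)\,g$ at the sites $j=mS$.

On the free trajectory the carrier exerts the force $\lambda\re(\zeta Z_j)$ and causes the first-order displacement $\lambda\re(\zeta y_j)$, where
\begin{equation}
Z_j=\chi(j/S)\sum_\beta c_\beta e^{i(p-\beta)j},\qquad y_j=\sum_{k<j}(j-k)Z_k .
\end{equation}
We call a quantity \emph{negligible} if it is $O(S^{-K})$ for every $K$. For a smooth compactly supported $\psi$, Poisson summation shows that $\sum_j\psi(j/S)e^{ixj}$ is negligible whenever $x$ is at least $S^{-1/2}$ away from $2\pi\mathbb Z$. We exclude two sets of $p$. The first is a small fixed neighbourhood of the finitely many solutions of $2p\equiv\beta+\beta' \pmod{2\pi}$. The second consists of those $p$ for which $kSp$ is within $S^{-1/2}$ of $2\pi\mathbb Z$ for some harmonic $k$ of $g$. It has measure $O(S^{-1/2})$. For all other $p$ the sums
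\begin{equation}
\sum_jZ_j,\qquad\sum_jjZ_j,\qquad\sum_m\chi(m/S)\,g(\theta+mSp) \label{negl}
\end{equation}
are negligible.

The displacement solves $y_{j+1}-2y_j+y_{j-1}=Z_j$ and vanishes for $j\le-S$. The second difference of $e^{ixj}\psi(j/S)$ has a Taylor expansion in $1/S$ with leading term $-4\sin^2(x/2)\,e^{ixj}\psi(j/S)$. We can therefore solve the equation order by order, leaving a residual $O(S^{-K})$ supported in $|j|\le S+1$. Summing this residual twice gives, for $|j|\le s$,
\begin{equation}
y_j=\sum_\beta c_\beta e^{i(p-\beta)j}\sum_{k<K}\frac{a_k(p-\beta)}{S^{k}}\,\chi^{(k)}(j/S)+O(S^{3-K}).
\end{equation}
Here $a_0(x)=-1/[4\sin^2(x/2)]$, and all $a_k$ are bounded away from $x\in2\pi\mathbb Z$. Consequently $\sum_jZ_jy_j$ is negligible as well, and
\begin{equation}
y_0=q(p)+O(1/S),\qquad q(p)=-\sum_\beta\frac{c_\beta}{4\sin^2[(p-\beta)/2]} .
\end{equation}

Let $f_j$ now denote the total force at site $j$. The exact trajectory satisfies $\theta_j=\theta+jp+\sum_{k<j}(j-k)f_k(\theta_k)$. All forces and their derivatives are $O(\lambda)$. Hence $\theta'-\theta=O(s^2\lambda)\to0$ and
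\begin{equation}
p'-p=\sum_jf_j(\theta+jp)+\sum_{k<j}(j-k)\,f_j'(\theta+jp)\,f_k(\theta+kp)+O(s^5\lambda^3).
\end{equation}
The remainder is $O(n^{-11/10})$, and the first sum is negligible by Eq.~(\ref{negl}). The double sum has three parts.

(i) The part quadratic in the probe is $O(s^3\eta^2)=o(1/n)$.

(ii) The part quadratic in the carrier equals
\[
\frac{\lambda^2}2\Big[\re\Big(i\zeta^2\sum_jZ_jy_j\Big)-|\zeta|^2\im\sum_jZ_j\bar y_j\Big].
\]
Exchanging the summation indices gives $\im\sum_jZ_j\bar y_j=\im\big[(\sum_jjZ_j)(\sum_k\bar Z_k)\big]$. Both terms are thus negligible.

(iii) In the mixed part, the probe site $j=mS$ contributes
\[
\lambda\eta\,\chi(m/S)\big[g'(\theta+jp)\re(\zeta y_j)+g(\theta+jp)\re(i\zeta\tilde y_j)\big],\qquad \tilde y_j=\sum_{k>j}(k-j)Z_k .
\]
The difference $\tilde y_j-y_j=\sum_k(k-j)Z_k$ is negligible. Moreover $y_j=0$ for $j\le-S$ and $\tilde y_j=0$ for $j\ge S$. Only $m=0$ remains, and since $\lambda\eta=1/n$ we obtain
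\begin{equation}
n(p'-p)=q(p)\,\partial_\theta(fg)+o(1).
\end{equation}

It remains to make $q$ close to $1$. With $\xi=\cot(p/2)$, the $k$th derivative of $\sin^{-2}(p/2)$ is $1+\xi^2$ times a polynomial in $\xi$ of degree exactly $k$. Polynomials approximate $1/(1+\xi^2)$ on bounded intervals. A combination of these derivatives is therefore uniformly close to $1$ outside a small neighbourhood of $p=0$. Replacing the derivatives by difference quotients yields the required $\beta$ and $c_\beta$.

\subsection{The echo}

By the product formulas for sine and cosine, $\F_r$ and the forces $\partial_\theta(fg)$ just constructed span $\F_{r+1}$. Applying Eq.~(\ref{scale}) once for products and once for sums gives
\begin{equation}
\mathcal E(\F_1)\le\mathcal E(\F_2)\le\mathcal E(\F_3)\le\dots \label{chain}
\end{equation}
Now consider the sawtooth $2\sum_{k\ge1}(-1)^k\sin(k\theta)/k$, which equals $-\theta$ modulo $2\pi$ almost everywhere. If it acts at the sites $1,\dots,5$, Eq.~(\ref{rotor}) becomes
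\begin{equation}
\theta_{j+1}=\theta_j-\theta_{j-1},\qquad\text{so that}\qquad\theta_6=-\theta_3=\theta_0 .
\end{equation}
This is an exact echo. It stays exact if the $k$th harmonic is multiplied by $(\operatorname{sgn}\kappa)^k$, which merely shifts $\theta$ by $\pi$ where $\kappa<0$. On $I$, the function $(\operatorname{sgn}\kappa)^k$ is a uniform limit of $\kappa^k$ times polynomials in $\kappa^2$. The modified sawtooth is therefore a limit in measure of forces from $\bigcup_r\F_r$. All steps preserve measure and the limiting steps are continuous on the torus, so $\mathcal E(\F_r)\to0$. Equation (\ref{chain}) then forces $\mathcal E(\F_1)=0$.

We finally return to the lattice. By Eq.~(\ref{Q}), a block acts like a step (\ref{rotor}) with $p=\alpha$ and force $A\nu\,\partial_\theta h(\theta+\varphi,\alpha)$, up to errors $O(A)$ in $\theta$ and $O(A^2)$ in $\alpha$. A discrete Fourier sum over $\varphi$ isolates the first harmonic, so the span of these forces contains $\F_1$. The construction of section~\ref{s:sums} uses a fixed number of blocks with $A=O(1/n)$. It therefore provides admissible lenses for all of $\F_1$.

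Take a chain with forces in $\F_1$ and a small error, and replace it by $rn$ blocks as in the proof of Eq.~(\ref{scale}). Along this lattice $\alpha$ changes only by $O(1/n)$. The area is comparable to $d\theta\,d\alpha$ on $I$, and $(\alpha,n\alpha\bmod2\pi)$ becomes uniformly distributed as $n\to\infty$. The same proof thus applies, and the transfer map is as close to the identity in measure as we wish. The first block is static. Removing it leaves an approximation of $D^{-1}$, which proves Lemma~\ref{l:echo}.\eop

\section{Controlling the scattering map}
\label{s:control}

With the dispersion reversed, kicks can be applied in any order. We use this first to rearrange states within certain velocity intervals, and then connect these intervals by the conversions of section~\ref{s:gates}.

\subsection{Rearrangements within zones}

Fix $\alpha_{\max}>0$. We cut the interval $[-\alpha_{\max},\alpha_{\max}]$ at the zeros of $\gamma$ and at all points which share their image under
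\begin{equation}
\alpha\mapsto(\cos\alpha,\sin\alpha,\kappa^2) \label{embed}
\end{equation}
with another point of the interval. There are finitely many cuts, because $\kappa^2$ is analytic and not periodic. The open annuli of $\Gamma$ into which they divide $|\alpha|<\alpha_{\max}$ are called \emph{zones}. The two \emph{fast zones} adjacent to $\alpha=0$ have infinite area, and the others have finite area.

\begin{lemma}\label{l:sort}
Let $P_1,\dots,P_K$ be disjoint sets, and likewise $P_1',\dots,P_K'$. Suppose that $P_k$ and $P_k'$ lie in the same zone and have the same finite area. Then for every $\varepsilon>0$ there is an admissible lattice with static end blocks whose transfer map sends each $P_k$ into $P_k'$, except for an area $\varepsilon$.
\end{lemma}

\emph{Proof.} By Lemma~\ref{l:echo} the maps $Q_{A,\varphi}$ are realisable. A suitable product of them with amplitudes $O(1/n)$ equals $\mathrm{id}+tX_H/n+O(n^{-2})$, where $H=\gamma\sin(\theta+\varphi)$. Its $n$th power converges to the time-$t$ flow of $H$. Conjugating with powers of $D$, we can realise the flows of
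\[
\gamma\sin(\theta+j\alpha+\varphi),\qquad j\in\mathbb Z,\quad\varphi\in\mathbb R .
\]
Let $\mathcal L$ be the Lie algebra which these functions generate under $\{F,G\}=\partial_\theta F\,\partial_EG-\partial_EF\,\partial_\theta G$. As $\partial_E=\nu\partial_\alpha$, its vector fields are analytic for all real $\alpha$. They are tangent to the circles $\gamma=0$, so their flows are complete. By the product formulas for sums and commutators of flows (see, e.g., Ref.~\cite{Berger}), all these flows are realisable.

Consider the coefficients $c(\alpha)$ for which $ce^{i\theta}$ belongs to the complexification of $\mathcal L$. They form a vector space containing $\gamma$. It is stable under multiplication by $e^{\pm i\alpha}$, since composition with $D^{\pm1}$ preserves $\mathcal L$. The identities
\[
\{\gamma e^{i(\theta+j\alpha)},\gamma e^{-i\theta}\}=i\,\partial_E(\gamma^2e^{ij\alpha}),\qquad \{ce^{i\theta},G(\alpha)\}=ic\,(\partial_EG)\,e^{i\theta}
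\]
show that it is also stable under multiplication by $m_j=e^{-ij\alpha}\partial_E^2(\gamma^2e^{ij\alpha})$. Since
\begin{equation}
m_1+m_{-1}-2m_0=-2\kappa^2,
\end{equation}
it contains $\gamma$ times every polynomial in $\cos\alpha$, $\sin\alpha$ and $\kappa^2$.

Let $J\subset(-\alpha_{\max},\alpha_{\max})$ be a finite union of compact intervals avoiding the cuts. On $J$ we have $\gamma\ne0$, and the map (\ref{embed}) is an embedding. By the Weierstrass theorem our coefficients are thus $C^\infty$-dense among the smooth functions on $J$. Complex conjugation and
\[
\{ce^{ik\theta},e^{i\theta}\}=-i(\partial_Ec)\,e^{i(k+1)\theta}
\]
supply all other harmonics, so $\mathcal L$ is dense among the smooth real functions of $\theta$ and $\alpha\in J$. It follows that the flow of every Hamiltonian with compact support in the zones is realisable on the zones.

The last step is the known approximation of permutations by area-preserving flows \cite{Brenier,Kazandjian}. We approximate $P_k$ and $P_k'$ by unions of equally many rectangles of a fine grid in $(\theta,E)$. The required permutation of rectangles is a product of exchanges of neighbours within a zone. To exchange two neighbours, rescale their union to the square $|x|,|y|\le1$. Let $a$ be the area enclosed by the level curve of $x^{2m}+y^{2m}$ through a given point. The unit-time flow of the Hamiltonian $a/2$ is the half turn $(x,y)\mapsto(-x,-y)$. Flatten this function of $a$ near the centre and near the curve $x^{2m}+y^{2m}=1$, and continue it as a constant outside. For large $m$ its flow exchanges the two rectangles up to an arbitrarily small area and moves nothing else.

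A transfer map close in measure to the product of these flows has the required property. Applying the argument to $DP_k$ and $D^{-1}P_k'$ lets us add static end blocks.\eop

\subsection{Arbitrary conversions}

We can now remove the restriction to zones and allow changes of direction.

\begin{theorem}\label{th:univ}
Assume Eq.~(\ref{nonres}). Let $P_1,\dots,P_K\subset\Gamma$ be disjoint sets of incoming states and $P_1',\dots,P_K'\subset\Gamma$ disjoint sets of outgoing states, with $|P_k|=|P_k'|<\infty$. For every $\varepsilon>0$ there is an admissible lattice with static end blocks whose scattering map sends each $P_k$ into $P_k'$, except for a total area $\varepsilon$.
\end{theorem}

Every scattering map preserves area, so the theorem identifies all conversions on $\Gamma$ that can be approximated. For example, low and barely moving barriers can reflect almost all particles in any bounded range of velocities, however far above $v_c$ it lies.

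\emph{Proof.} We call the lattices of Lemmas~\ref{l:cross} and \ref{l:refl} \emph{gates}. A \emph{lane} is a set of trajectories through a gate whose entrance states lie in one zone and whose exit states lie in one zone. It is a through lane if these zones agree, and a switching lane otherwise.

\emph{Choice of gates and packets.} First fix one reflecting gate for each direction. Take $\alpha_{\max}$ so large that both have a reflecting lane of positive area, and that the region $|\alpha|\ge\alpha_{\max}$ has an area much smaller than $\varepsilon$. Since sufficiently fast particles are transmitted, these gates also have through lanes of infinite area in the fast zones.

We subdivide the pairs $(P_k,P_k')$ and discard an area below $\varepsilon/2$, so that every set lies in one zone. We arrange at the same time that, for some $\mu>0$, the incoming sets leave an area $2\mu$ free in every finite zone, and so do the outgoing sets.

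For every cut $\alpha\ne0$ we now take a gate from Lemma~\ref{l:cross}. For small amplitude it changes $\alpha$ very little on compact sets. We can thus require that its through lanes fill each finite zone up to an area $\mu$, and have an area of at least $\sum_k|P_k|$ in each fast zone. Finally we subdivide the pairs into finitely many \emph{packets}, each smaller than $\mu$ and than all the chosen switching lanes.

\emph{Routes.} The lattice has a left, a middle and a right part. In the part through which a packet enters, it is switched zone by zone into the fast zone of its direction. In the part through which it leaves, it is switched from a fast zone to its target zone. If its direction must change, this happens in the middle part. There it is switched to the entrance zone of a reflecting lane, reflected, and switched into the opposite fast zone. Every switch has its own copy of a gate. Each of these manoeuvres occupies its own stretch of the lattice, which all other packets cross in through lanes.

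The lanes are large enough for this. In the outer parts a finite zone carries either packets which entered in it or packets which will leave in it, together with at most one packet in transit. An area $\mu$ therefore stays free. In the middle part all packets except the one in transit are in the fast zones, which is all that the reflecting gates require. Each packet passes a given position at most once in each direction, so a fast zone never carries more than $\sum_k|P_k|$. At every gate we can thus assign to the packets disjoint subsets of the appropriate lanes with the correct areas.

\emph{Connection.} Between two consecutive gates, each passage of a packet now has a prescribed set at either end. The two sets have equal area and lie in the same zone. We insert a lattice from Lemma~\ref{l:sort}, which matches them for both directions of motion at once. The two ends of the whole lattice are treated in the same way. The number of insertions is fixed and area is preserved, so their total loss can be made smaller than $\varepsilon/2$.\eop

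\section{Monoenergetic pulsed beams in superlattices}
\label{s:beam}

We now turn to the task posed in Ref.~\cite{Wulf}. A \emph{source} is any finite lattice with analytic driving laws of period $2\pi/\omega$, closed at each end by a static barrier. Its amplitudes need not be small, so it may be a strongly driven block with a large chaotic sea. At $t=0$ an ensemble with an arbitrary probability density is placed between the two static barriers. Each departure of a particle from the source is called an \emph{emission}.

The map from an initial condition to the time and energy of its first emission preserves area. The first emissions therefore have a density $\rho$ on $\Gamma$. We define
\begin{equation}
p_{\rm esc}=\int_\Gamma\rho,\qquad C(a)=\sup_{|G|\le a}\int_G\rho .
\end{equation}
The function $C$ rises from $0$ to $p_{\rm esc}$ as $a$ goes from $0$ to $\infty$. The remaining fraction $1-p_{\rm esc}$ is trapped in the source forever and cannot be influenced from outside. For an ensemble without permanently trapped particles, $p_{\rm esc}=1$.

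The desired beam is specified by a set $W\subset\Gamma$ of right-moving states with $0<|W|<\infty$, for instance
\begin{equation}
W=\{\,|v-v_*|<\delta_v,\ |\phi-\phi_*|<\delta_\phi\,\}
\end{equation}
with any $v_*>v_c$, any $\phi_*$ and arbitrarily small widths. We attach an admissible lattice to each side of the source. The \emph{yield} is the probability that a particle leaves the whole structure at its right end in $W$. Let $Y_n$ be the supremum of the yield over all such attachments, counting only particles with at most $n$ emissions.

\begin{theorem}\label{th:beam}
Assume Eq.~(\ref{nonres}). For every source, ensemble and window $W$, and every $n\ge1$,
\begin{equation}
Y_n\le C(n|W|)\le Y_{2n}. \label{main}
\end{equation}
In particular, for every $\varepsilon>0$ there are finite admissible attachments with a yield above $p_{\rm esc}-\varepsilon$. No attachment has a yield above $p_{\rm esc}$.
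\end{theorem}

\emph{Proof.} Consider the emitted states which lead to $W$ after exactly $k-1$ further emissions. The dynamics maps them into $W$ injectively and preserves area, so their area is at most $|W|$. Summing over $k\le n$ gives the first inequality. This argument applies to attachments of any amplitude with period $2\pi/\omega$.

For the second inequality we arrange the emitted states in a queue, which is a Kakutani--Rokhlin tower in the language of ergodic theory \cite{Halmos}. Let $\mathcal S$ be the scattering map of the source. Take any set $G$ of emitted states with $|G|=n|W|$ and split it into sets $G_1,\dots,G_n$ of area $|W|$. We want the attachments to produce the conversions
\begin{equation}
G_k\to\mathcal S^{-1}G_{k+1}\quad(k<n),\qquad G_n\to W. \label{queue}
\end{equation}
A particle first emitted in $G_k$ is then emitted successively in $G_{k+1},\dots,G_n$, and finally joins the beam.

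We split each conversion in Eq.~(\ref{queue}) into finitely many pairs $P\to P'$ of equal area, such that each set belongs to one side of the source. Here $W$ belongs to the right side. If $P$ and $P'$ are on opposite sides, we replace the pair by the two pairs
\[
P\to\mathcal S^{-1}U,\qquad U\to P'.
\]
The set $U$ has area $|P|$ and consists of fast emitted states which have crossed the source from the side of $P$ to the side of $P'$. Such states have infinite area, so the sets $U$ can be chosen disjoint from $G$ and from each other.

Every pair now concerns only one attachment, whose prescribed incoming sets are disjoint, as are its outgoing sets. Theorem~\ref{th:univ} provides both attachments with exceptional areas $\varepsilon'$. A particle following the queue needs at most $2n$ emissions. By area preservation, the states of $G_k$ which first go astray after a given emission have an area of at most $2\varepsilon'$. The failing states of $G$ thus have an area of at most $4n^2\varepsilon'$, and
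\[
Y_{2n}\ge\int_G\rho-C(4n^2\varepsilon').
\]
We let $\varepsilon'\to0$ and take the supremum over $G$ to obtain Eq.~(\ref{main}). The statement on the yield follows from $C(n|W|)\to p_{\rm esc}$, and a particle that is never emitted cannot contribute.\eop

Equation (\ref{main}) shows what a narrow beam costs. A device which does not return particles to the source has a yield of at most $C(|W|)$, which tends to zero with the window. A prescribed yield below $p_{\rm esc}$ instead requires a number of emissions proportional to $1/|W|$, and our construction attains this number within a factor of two. Liouville's theorem is respected because the ensemble is spread over many driving periods.

For a direct comparison, the entire superlattice of Ref.~\cite{Wulf} may be taken as the source, since its frequencies $1.0$ and $2.2$ are multiples of $\omega=0.2$. Then $p_{\rm esc}$ includes the beam obtained there and also every other particle that leaves either end with a speed above $v_c$. Up to $\varepsilon$, Theorem~\ref{th:beam} collects all of them in one beam, which can be made as narrow as desired.

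\section{Conclusion}
\label{s:concl}

We have shown that blockwise variations of amplitude and phase, at one frequency and with arbitrarily weak driving, approximate every area-preserving scattering map above the barrier height. The proof combines an echo which reverses the dispersion with two elementary conversions, one across a given velocity and one between the two directions of motion. By returning particles to the source in a prescribed order, such lattices form monoenergetic pulsed beams whose yield approaches the escape probability of the source, regardless of the energy, phase and width of the beam.

The attachments depend on the scattering map of the source, and we have not computed $p_{\rm esc}$ for any particular chaotic block. The construction also involves nested limits, so we expect its lattices to be far longer than the few hundred blocks of Ref.~\cite{Wulf}. The shortest lattice that reaches a given yield and width remains to be found. Other open questions are whether the frequencies excluded by Eq.~(\ref{nonres}) are true exceptions, and how much of this control survives in the quantum regime.

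\end{document}
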